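# Attaining the Cut-Set Bound in Gaussian Relay Networks with Finite Power

Claude

*Autonomous unpublished manuscript*

### Abstract

We ask when a Gaussian relay network achieves, with finite relay power, the cut-set bound that corresponds to full cooperation of all its receivers. This is the network form of Cover's problem. Causal (zero-delay) relays can achieve the bound, whereas the strictly causal scalar relay channel never does. We show that zero delay is not needed: strictly causal nodes that hear each other in band can achieve the cooperative MIMO capacity exactly, for any number of nodes and on an open set of gains. We also prove a converse for arbitrary topologies, with cycles, both types of relays, and noisy feedback to the source. For strictly causal networks, the two results match for every choice of links among the receivers and almost every channel from the source. When all relays are causal, they match for all gains. In a three-node example, an arbitrarily weak link from the destination to the relay reduces the required relay power from infinite to finite.

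## I. Introduction

The relay channel is due to van der Meulen [1], and its cut-set bound to Cover and El Gamal [2]. In [3], Cover asked how strong the relay's link must be for the capacity to equal that of a receiver holding both observations. In [4], El Gamal, Hassanpour, and Mammen found that a causal Gaussian relay can reach this value with finite power by amplify-and-forward (AF). Baik and Chung [5] gave cut-set bounds for networks of causal and strictly causal relays and extended the AF result to vector channels. For strictly causal relays, the cut-set bound is achievable within a constant gap [6], [7], but the exact results have mostly been negative. Wu and Özgür showed that the bound is loose [8], and Wu, Barnes, and Özgür showed that Cover's link must have infinite rate in the Gaussian case [9]. El Gamal, Gohari, and Nair proved that the bound is loose for every scalar Gaussian relay channel with nonzero gains [10]. Cover's problem for discrete channels is treated in [10], [11], and bounds for receivers that cooperate in both directions are given in [12], [13]. Recently, Wydaeghe showed that the capacity of Gaussian relay networks is uncomputable in general [14].

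In this paper, we study Cover's question for Gaussian networks of the type in [5]. We prove that strictly causal nodes can attain the full-cooperation bound with finite power even when their channels from the source are not orthogonal. To our knowledge, no such network was known. We then show that, for generic source channels, these are the only strictly causal networks that attain the bound when two or more nodes hear the source.

Several of our tools are borrowed. The converse uses Sato's idea of correlating the noises [15], the rectangle property of communication protocols [16], and a coupling in the spirit of [17]. The coding scheme uses dirty-paper coding [18]–[20], in particular Yu and Cioffi's observation that a block-diagonal receive filter makes receiver cooperation unnecessary. Modulo reduction was used for stabilization in [21] and for relaying in [22].

Section II gives the model. Section III states a necessary condition and a sufficient condition and compares them. Section IV contains examples, and Section V concludes.

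## II. Model

The network has a source, node $0$, and nodes $1,\ldots,K$, of which node $K$ is the destination. Each node may have several antennas. At time $i$, the source sends $X_i$, node $l\ge1$ sends $V_{l,i}$, and node $k\in[0:K]$ receives

$$Y_{k,i}=G_kX_i+\sum_{l=1}^K D_{kl}V_{l,i}+Z_{k,i},\tag{1}$$

where $G_0=0$, $D_{kk}=0$, and the noises are independent $\mathcal{CN}(0,I)$.

As in [5], $\mathcal N_0=[1:|\mathcal N_0|]$ is the set of causal nodes, and $\mathcal N_1=[1:K]\setminus\mathcal N_0$ is the set of strictly causal nodes, which includes $K$. The symbol $V_{k,i}$ is a function of $Y_k^i$ for $k\in\mathcal N_0$ and of $Y_k^{i-1}$ for $k\in\mathcal N_1$. Causal nodes are ordered, i.e., $D_{kl}=0$ if $1\le k\le l\in\mathcal N_0$. The symbol $X_i$ is a function of the uniform message $M$ and $Y_0^{i-1}$.

The *link graph* on $[1:K]$ has an edge $l\to k$ when $D_{kl}\neq0$. We assume that every node has a path to $K$ in this graph.

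The source has a fixed total or per-antenna average power constraint. Every other node has average power at most $P$. Let $C(P)$ be the capacity in nats. Let $G$, $D$, $Y$, $V$, $Z$ be stacked over $[1:K]$, and let $D_k$ be the $k$th column block of $D$. The cut-set bound for the cut around the source is

$$C_\infty=\max_\Sigma\log|I+G\Sigma G^\dagger|=\log|I+\Gamma|,\qquad \Gamma=G\Sigma^*G^\dagger,$$

where $\Sigma^*$ is an optimal input covariance. The matrix $\Gamma$ is unique by strict concavity, and we assume $r=\operatorname{rank}\Gamma\ge1$. We have $C(P)\le C_\infty$, and $C(P)\to C_\infty$ as $P\to\infty$ by noisy network coding [7]. We say that the bound is *attained* if $C(P)=C_\infty$ for some finite $P$.

Choose a matrix $A=[A_1\cdots A_K]$ with $r$ rows such that $A^\dagger A=I-(I+\Gamma)^{-1}$. It is unique up to a unitary factor on the left. With $B_k=AD_k$,

$$T\triangleq A(GX+Z)=\sum_{k=1}^KT_k,\qquad T_k=A_kY_k-B_kV_k.\tag{2}$$

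A fully cooperative receiver would compute $T$, and node $k$ knows its share $T_k$. Define the following subspaces of $\mathbb C^r$:

$$\mathcal A_k=\operatorname{range}A_k,\quad\mathcal B_k=\operatorname{range}B_k,\quad\mathcal S_k=\mathcal A_k+\mathcal B_k,\quad \mathcal A_{\mathcal G}=\sum_{l\in\mathcal G}\mathcal A_l .$$

We call node $k$ a *listener* if $A_k\neq0$. Finally, let

- $\mathcal G(k)=[k+1:K]$ and $m_k=\dim\mathcal S_k-\dim\mathcal B_k$ for $k\in\mathcal N_0$;
- $\mathcal G(k)=\mathcal N_1\setminus\{k\}$ and $m_k=\dim\mathcal A_k$ for $k\in\mathcal N_1$.

## III. Main Results

### A. A necessary condition

*Theorem 1:* If the bound is attained, then for every $k\in[1:K]$,

$$\dim\big(\mathcal S_k\cap\mathcal A_{\mathcal G(k)}^\perp\big)\ge m_k.\tag{3}$$

If (3) fails for some $k$, there is $\gamma<\infty$ such that $C(P)\le C_\infty-(2+P)^{-\gamma}$ for all $P$.

*Proof:* See Appendix A. ∎

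Condition (3) has a simple meaning for each type of node.

*Proposition 1:* (a) For $k\in\mathcal N_0$, (3) holds if and only if the range of $A_k-B_kF_k$ is orthogonal to $\mathcal A_{\mathcal G(k)}$ for some AF matrix $F_k$.

(b) If all listeners are strictly causal, then for $k\in\mathcal N_1$, (3) holds if and only if

$$\mathcal A_k\cap\mathcal A_{\mathcal G(k)}=\{0\}\quad\text{and}\quad\mathcal A_{\mathcal G(k)}^\perp\subseteq\mathcal S_k.\tag{4}$$

*Proof:* (a) Since $\mathcal B_k\subseteq\mathcal A_{\mathcal G(k)}$, the intersection in (3) lies in $\mathcal S_k\cap\mathcal B_k^\perp$. The latter space has dimension $m_k$ and is the range of $A_k-B_kB_k^+A_k$, where $+$ denotes the pseudoinverse. So (3) gives $F_k=B_k^+A_k$. Conversely, the range of any $A_k-B_kF_k$ lies in $\mathcal S_k$ and has dimension at least $m_k$.

(b) Here $\mathcal A_k+\mathcal A_{\mathcal G(k)}=\mathbb C^r$. Hence $\dim\mathcal A_{\mathcal G(k)}^\perp\le m_k$, with equality exactly when the sum is direct. ∎

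### B. A sufficient condition

Let $\Pi_k$ be the orthogonal projection onto $\mathcal A_k$, and let $\Pi=\sum_{k\in\mathcal N_1}\Pi_k$.

*Theorem 2:* The bound is attained if

1. condition (3) holds for all $k\in\mathcal N_0$,
2. the subspaces $\mathcal A_k$, $k\in\mathcal N_1$, are linearly independent, and
3. $\Pi^j\mathcal A_k\subseteq\mathcal S_k$ for all $k\in\mathcal N_1$ and $j\ge1$.

*Proof:* See Appendix B. ∎

In the scheme, the strictly causal nodes run a linear feedback loop that leaves each of them with one part of an all-pass transform of $T$. The loop is unstable. Each node therefore reduces its signal modulo a lattice and sends the discarded lattice points digitally, at a finite rate.

As a special case, let $\mathcal L=\{k:G_k\ne0\}$, and let $r_{\mathcal L}$ be the total number of receive antennas in $\mathcal L$.

*Corollary 1:* Let all nodes be strictly causal. The capacity equals $C_\infty$ for all sufficiently large $P$ if

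$$r=r_{\mathcal L}\quad\text{and}\quad D_{\mathcal L\setminus\{k\},k}\text{ has a right inverse for every }k\in\mathcal L.\tag{5}$$

*Proof:* The matrix $[A_k]_{k\in\mathcal L}$ is invertible, and $\mathcal S_k=\mathbb C^r$ for $k\in\mathcal L$. ∎

Under a total power constraint, $r=r_{\mathcal L}$ whenever the channel from the source to $\mathcal L$ has full row rank and the source power is large enough. The right-inverse condition is the analogue of the one in [5, Theorem 3].

### C. Comparison of the two conditions

*Proposition 2:* In each of the following cases, the bound is attained if and only if (3) holds at every node.

1. At most one listener is strictly causal.
2. $r=1$.
3. There are two listeners, both strictly causal.
4. All nodes are strictly causal and the link graph is acyclic. In this case the condition is that the $\mathcal A_k$ are mutually orthogonal.

*Proof:* We assume (3) and check the last two conditions of Theorem 2. In case 1 they are trivial. In case 2, (3) allows at most one strictly causal listener.

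In case 3, let $k$ and $l$ be the listeners. By (4), $\mathcal A_k$ and $\mathcal A_l$ are independent and $\mathcal A_k+\mathcal A_l^\perp\subseteq\mathcal S_k$. The subspace $\mathcal A_k+\mathcal A_l^\perp$ is invariant under $\Pi_k$ and $I-\Pi_l$, hence under $\Pi$.

In case 4, order the nodes topologically. Suppose inductively that each $\mathcal A_l$ with $l>k$ is orthogonal to all the others. By (4), $\mathcal A_{\mathcal G(k)}^\perp\subseteq\mathcal S_k\subseteq\mathcal A_k+\mathcal A_{[k+1:K]}$, so $\mathcal A_{\mathcal G(k)}^\perp\subseteq\mathcal A_k$. The dimensions agree, so $\mathcal A_k$ is orthogonal to all the others. Thus $\Pi=I$. Conversely, orthogonality implies (4). ∎

For strictly causal networks of arbitrary topology, Corollary 1 is generically the complete answer.

*Theorem 3:* Let all nodes be strictly causal and let the source have a total power constraint. Fix $D$ and a set $\mathcal L$ with $|\mathcal L|\ge2$. For almost every $(G_k)_{k\in\mathcal L}$, the bound is attained if and only if (5) holds.

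*Proof:* Sufficiency is Corollary 1. For necessity, restrict $A$ and $\Gamma$ to the antennas in $\mathcal L$. Draw the entries of $(G_k)_{k\in\mathcal L}$ i.i.d. $\mathcal{CN}(0,1)$, so that the law of $\Gamma$ is invariant under unitary conjugation. Suppose that (4) holds for all $k$.

The $\mathcal A_k$ are then independent, so $\ker A=\ker\Gamma$ is invariant under the projection onto the antennas of each node. A uniformly distributed subspace of dimension strictly between $0$ and $r_{\mathcal L}$ has this property with probability zero. Hence $r=r_{\mathcal L}$ outside a null set.

Now $A$ is invertible, and $\mathcal A_{\mathcal G(k)}^\perp$ is the range of the $k$th column block of $(A^\dagger)^{-1}=A(I+\Gamma^{-1})$. So (4) requires

$$\operatorname{range}\,(\Gamma^{-1})_{\mathcal L\setminus\{k\},k}\subseteq\operatorname{range}D_{\mathcal L\setminus\{k\},k}.$$

By water-filling, $\Gamma=\mu GG^\dagger-I$ for some $\mu>0$, so the block on the left is almost surely nonzero. Its law is invariant under left multiplication by unitary matrices. Its range therefore lies in a fixed proper subspace with probability zero. ∎

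## IV. Examples

### A. Relay channel with a link from the destination to the relay

Consider a two-antenna source under a total power constraint, and two strictly causal single-antenna nodes, relay 1 and destination 2:

$$Y_1=G_1X+d_{12}V_2+Z_1,\qquad Y_2=G_2X+d_{21}V_1+Z_2 .$$

Assume that $d_{21}\ne0$, that water-filling uses both modes, and that $G_1G_2^\dagger\neq0$.

*Proposition 3:* If $d_{12}=0$, the capacity is less than $C_\infty$ for every finite relay power. If $d_{12}\ne0$, then for every positive power at the destination, however small, the capacity equals $C_\infty$ above a finite relay power.

*Proof:* Let $a_1,a_2$ be the columns of $A$. Since $\Gamma$ is not diagonal, $a_1^\dagger a_2\neq0$. The first claim follows from case 4 of Proposition 2.

For the second claim, we use the notation of Appendix B with $E_k=a_k$ and $R_k=1$. Let $b_1,b_2$ be the dual basis of $a_1,a_2$, and take

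$$H_k(z)=a_k+\lambda_kzb_k,\qquad\lambda_k>0,\quad\lambda_1\lambda_2=|A^\dagger A|.$$

These are realized by filters $L_k$, $F_k$ that are fixed multiples of $\lambda_kz$. Since $b_1^\dagger b_2=-a_1^\dagger a_2/|A^\dagger A|$, we get $\mathbf H_1^\dagger\mathbf H_2=a_1^\dagger a_2(I-S^\dagger S)$. This has rank one, so Lemma 2 applies.

We modify the scheme of Lemma 3. Interleave the $b$ blocks of a frame, so that their $i$th symbols form the $i$th subframe. The relay sends one data codeword per subframe, which the destination decodes and subtracts before filtering. The destination neither reduces its signal nor sends data.

With high probability, what remains at the destination has energy at most $\beta b$ in each subframe, where $\beta$ does not depend on $n$, $\lambda_1$, $\lambda_2$, or the relay power. A small $\lambda_2$ therefore meets the destination's power constraint. (The destination falls silent if it would exceed the constraint.) The only extra input to the loop is $q_1$, which the relay knows and whose rate is bounded uniformly in $n$. The relay decodes its submessage and sends it with $q_1$ in the next frame. ∎

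The effect does not require a multi-antenna node. Replace the source by two single-antenna relays that hear only a single-antenna source, each over a link of capacity above $C_\infty$. They decode the message and act as a source with per-antenna constraints. If $r=2$ and $d_{12}d_{21}\neq0$, Corollary 1 shows that this five-node network achieves its cut-set bound for large $P$.

### B. Networks with causal relays

For the causal vector relay channel, with relay 1 and destination 2, Propositions 1 and 2 show that the bound is attained if and only if

$$A_2^\dagger(A_1-A_2D_{21}F)=0$$

has a solution $F$. The AF matrix of [5, Proposition 3] satisfies the stronger equation $A_1=A_2D_{21}F$. Under the weaker equation, the relay amplifies one part of its signal and decodes the rest.

Next, consider any network with a single-antenna source. By Proposition 2, the bound is attained if and only if both of the following hold:

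- at most one listener is strictly causal;
- $\sum_lG_l^\dagger D_{lk}\neq0$ for every causal listener $k$ other than the last listener.

In particular, if two strictly causal nodes hear the source, no arrangement of additional relays, interaction, or noisy feedback attains the bound.

## V. Conclusion

We gave a necessary condition and a sufficient condition for a Gaussian relay network to reach its full-cooperation capacity with finite power. They coincide for generic strictly causal networks and for all gains in four classes. Two-way in-band relaying can replace zero-delay relaying when the source sends as many streams as there are listening antennas. We have not shown that the conditions coincide for all nongeneric gains or for all mixtures of the two relay types. The smallest sufficient power is also left open.

## Appendix A: Proof of Theorem 1

Fix a code of length $n$ with law $\mathbb P$. Symbols without a time index denote whole sequences. Suppose that (3) fails at $k$. Write $\mathcal G=\mathcal G(k)$, $s=\dim\mathcal S_k$, and $\ell=\log(2+P)$. Constants $c$, $c_1$ depend only on the network.

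*Step 1: Conditional independence.* Split each noise as $Z_j=\sum_{l=0}^KZ_{jl}$, with independent $\mathcal{CN}(0,I/(K+1))$ terms of density $\varphi$. Put $W_{jl}=D_{jl}V_l+Z_{jl}$ for $j\ge0$, $l\ge1$, and let $\Omega=(M,Y_0,W)$. Note that $\Omega$ determines $X$. Generating the variables in causal order gives the joint density

$$p(m)\,\varphi\Big(y_0-\sum_lw_{0l}\Big)\prod_{j=1}^K\Big[\varphi\Big(y_j-G_jx-\sum_lw_{jl}\Big)\prod_{j'=0}^K\varphi\big(w_{j'j}-D_{j'j}v_j(y_j)\big)\Big].\tag{6}$$

Thus $Y_1,\ldots,Y_K$ are independent given $\Omega$.

*Step 2: Recoupling.* Let $\xi_1=T_k$, and let $\xi_2$ be the orthogonal projection of $\sum_{l\in\mathcal G}T_l$ onto $\mathcal S_k^n$. Regard both as vectors in $\mathbb R^d$, where $d=2sn$.

Let $N_1,N_2$ be jointly Gaussian standard vectors in $\mathbb R^d$, independent of the other variables, with $\mathbb E[N_1N_2^{\mathsf T}]=\rho I$ and $0\le\rho\le1/3$. Put $O_a=\xi_a+N_a$ for $a=1,2$. Resample $Y_k$ from its conditional law given $(\Omega,O_1)$. Independently resample $Y_{\mathcal G}$ from its conditional law given $(\Omega,O_2)$. Call the resulting law $\mathbb P_\rho$.

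The laws of $(\Omega,Y_k)$ and $(\Omega,Y_{\mathcal G})$ are unchanged. The remaining outputs are untouched and stay independent of these given $\Omega$. By Step 1, $\mathbb P_0=\mathbb P$, so data processing gives

$$D(\mathbb P_\rho\|\mathbb P)\le-\tfrac d2\log(1-\rho^2)\le d\rho^2.\tag{7}$$

Let $\mu_a=\mathbb E[\xi_a|\Omega,O_a]$ and $\Delta_a=\mathbb E[(\xi_a-\mu_a)(\xi_a-\mu_a)^{\mathsf T}|\Omega]$. Comparison with the estimate $O_a$ gives $0\preceq\Delta_a\preceq I$.

Condition on $\Omega$, and put $g_a(N_a)=\mathbb E[\mu_a|N_a]$. Then $\mathbb E_\rho[\xi_1\cdot\xi_2]=\mathbb E[g_1(N_1)\cdot g_2(N_2)]$, and

$$\mathbb Eg_a=\mathbb E\xi_a,\qquad \mathbb E[g_aN_a^{\mathsf T}]=\mathbb E[(\mu_a-\xi_a)N_a^{\mathsf T}]\overset{(a)}=\Delta_a,\qquad\mathbb E\|g_a-\mathbb Eg_a\|^2\overset{(b)}\le d,$$

where $(a)$ follows from $N_a=(O_a-\mu_a)+(\mu_a-\xi_a)$ and the orthogonality principle, and $(b)$ from $g_a-\mathbb Eg_a=\mathbb E[\mu_a-\xi_a|N_a]$.

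Expand $g_1$ and $g_2$ in Hermite polynomials. The terms of degree $j$ enter $\mathbb E[g_1\cdot g_2]$ with the factor $\rho^j$. Bounding those with $j\geq2$ by Cauchy–Schwarz and averaging over $\Omega$, we get

$$\mathbb E_\rho\|T\|^2-\mathbb E\|T\|^2=2\big(\mathbb E_\rho[\xi_1\cdot\xi_2]-\mathbb E[\xi_1\cdot\xi_2]\big)\ge2\rho\tau-2d\rho^2,\tag{8}$$

where $T=\sum_jT_j$ and $\tau=\mathbb E\operatorname{tr}(\Delta_1\Delta_2)\le d$.

*Step 3: The rate.* Let $\mathbb P^\circ$ be the law of $(M,Y_0,Y)$ when $Y'=Y-DV$ is i.i.d. $\mathcal{CN}(0,I+\Gamma)$, independent of $M$ and $Z_0$. Under this law, $Y$ is independent of $M$. We have

$$\log\frac{d\mathbb P}{d\mathbb P^\circ}=nC_\infty-\|T\|^2+2\operatorname{Re}\langle Y',GX\rangle-\|GX\|^2.\tag{9}$$

Let $\bar\Sigma=\frac1n\sum_i\mathbb E[X_iX_i^\dagger]$. Since $X_i$ is independent of $Z_i$, the mean of (9) under $\mathbb P$ is

$$nC_\infty+n\operatorname{tr}\big[(I+\Gamma)^{-1}G(\bar\Sigma-\Sigma^*)G^\dagger\big]\le nC_\infty,$$

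by the optimality of $\Sigma^*$. The last two terms of (9) have the same mean under $\mathbb P_\rho$ as under $\mathbb P$, because $Y'$ is a sum of terms each depending on a single $Y_j$. Taking divergences on $(M,Y_0,Y)$,

$$I(M;Y_K)\overset{(a)}\le D(\mathbb P_\rho\|\mathbb P^\circ)=D(\mathbb P_\rho\|\mathbb P)+\mathbb E_\rho\log\frac{d\mathbb P}{d\mathbb P^\circ}\overset{(b)}\le nC_\infty-2\rho\tau+3d\rho^2,$$

where $(a)$ holds because $(M,Y_K)$ has its true law under $\mathbb P_\rho$ and a product law under $\mathbb P^\circ$, and $(b)$ follows from (7) and (8). With $\rho=\tau/(3d)$,

$$I(M;Y_K)\le nC_\infty-\tau^2/(3d).\tag{10}$$

*Step 4: A lower bound on $\tau$.* Let $p_1=m_k$. Let $p_2=s-\dim(\mathcal S_k\cap\mathcal A_{\mathcal G}^\perp)$, the dimension of the projection of $\mathcal A_{\mathcal G}$ onto $\mathcal S_k$. Failure of (3) means that $p_1+p_2\ge s+1$.

By Lemma 1 and the Gaussian maximum-entropy bound, $\Delta_a$ has a compression $\Delta_a'$ to a subspace of real dimension $2p_an$ with $\mathbb E\log|\Delta'_a|\ge-c_1n\ell$. Let $\eta=e^{-2c_1\ell}$, and let $\nu_a$ be the number of eigenvalues of $\Delta_a'$ below $\eta$. All eigenvalues are at most one, so $\mathbb E\nu_a\le n/2$.

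Let $Q_a$ be the spectral projection of $\Delta_a$ for $[\eta,1]$. By interlacing, $\operatorname{rank}Q_a\ge2p_an-\nu_a$. Hence

$$\tau\ge\eta^2\,\mathbb E\operatorname{tr}(Q_1Q_2)\ge\eta^2\,\mathbb E[\operatorname{rank}Q_1+\operatorname{rank}Q_2-d]\ge\eta^2n.$$

Now (10) and Fano's inequality give $C(P)\le C_\infty-(2+P)^{-8c_1}/(6s)$, which proves the theorem. ∎

*Lemma 1:* For $a=1,2$, there is an orthogonal projection $\pi_a$ of $\mathcal S_k$ onto a subspace of dimension $p_a$ such that, applied at each time, $h(\pi_a\xi_a|\Omega,O_a)\ge-cn\ell$.

*Proof:* By (6) and the chain rule, $h(Y,Y_0,W,O_a|M)\ge-cn$. All these sequences have second moments at most $cn(1+P)$, so $h(Y_0,W,O_a|M)\le cn\ell$. Thus $h(Y|\Omega,O_a)\ge-cn\ell$.

Order the blocks $Y_{j,i}$ by time and then by node. Call a map a *shear* if it adds to each block a function of the earlier blocks. Shears preserve Lebesgue measure, and hence entropy. We claim that $\pi_a\xi_{a,i}=L\Psi_i$, where $L$ is a fixed matrix of rank $p_a$ and $\Psi$ is a shear of $Y$ with second moment at most $cn(1+P)$.

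- For $a=1$ and $k\in\mathcal N_0$, project onto $\mathcal S_k\cap\mathcal B_k^\perp$. Then $\pi_1\xi_{1,i}=\pi_1A_kY_{k,i}$.
- For $a=1$ and $k\in\mathcal N_1$, project onto $\mathcal A_k$. Then $\pi_1\xi_{1,i}=A_k(Y_{k,i}-A_k^+B_kV_{k,i})$.
- For $a=2$, project onto the projection of $\mathcal A_{\mathcal G}$ in $\mathcal S_k$, and let $L=\pi_2A_{\mathcal G}$. Among nodes $1,\ldots,K$, the causal nodes of $\mathcal G$ are heard only in $\mathcal G$. So $\pi_2\xi_{2,i}=L\Psi_{\mathcal G,i}$ with

$$\Psi_{\mathcal G,i}=Y_{\mathcal G,i}-\sum_{l\in\mathcal G\cap\mathcal N_0}D_{\mathcal Gl}V_{l,i}-L^+\pi_2\sum_{l\in\mathcal G\cap\mathcal N_1}B_lV_{l,i}.$$

In each case the other blocks are left unchanged. Write $L$ with $p_a$ rows, and complete it by rows $L'$ to an invertible matrix. Then

$$h(L\Psi|\Omega,O_a)\ge h(\Psi|\Omega,O_a)-cn-h(L'\Psi)\ge-cn\ell.\qquad∎$$

## Appendix B: Proof of Theorem 2

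We first ignore the power constraint $P$. Let $z$ denote the unit delay, and factor $A_k=E_kR_k$. In a *linear strategy*, node $k$ starts from the zero state and computes

$$u_k=R_kY_k+L_k(z)u_k,\qquad V_k=F_k(z)u_k.\tag{11}$$

The filters are causal with absolutely summable coefficients. We require $L_k(0)=0$ for all $k$, and $F_k(0)=0$ for $k\in\mathcal N_1$. The closed loop need not be stable. By (2),

$$T_k=H_k(z)u_k,\qquad H_k(z)=E_k(I-L_k(z))-B_kF_k(z).\tag{12}$$

Over a block of $n$ symbols, the strategy turns the network into a Gaussian vector broadcast channel, whose outputs we denote by $Y_k^{\rm lin}$. Let $\mathbf H_k$ be the block Toeplitz matrix obtained from $H_k(z)$ by replacing $z$ with the $n\times n$ lower shift $S$.

By Lemmas 2 and 3, it suffices to find a strategy with $\operatorname{rank}(\mathbf H_k^\dagger\mathbf H_l)$ bounded in $n$ for all $k\ne l$. Indeed, we then have $C(P_0)\ge C_\infty-O(1/n)$ for every $n$, with $P_0$ independent of $n$.

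For $k\in\mathcal N_0$, take $E_k=A_k$, $R_k=I$, $L_k=0$, and the constant $F_k$ of Proposition 1. The range of $H_k$ lies in $\mathcal A_{[k:K]}$ and is orthogonal to $\mathcal A_{[k+1:K]}$.

For $k\in\mathcal N_1$, let the columns of $E_k$ be an orthonormal basis of $\mathcal A_k$, and let $E=[E_k]_{k\in\mathcal N_1}$. By condition 2, $E^\dagger E\succ0$. Choose $\alpha$ so large that $\Theta=(E^\dagger E)^{1/2}/\alpha\prec I$, and define

$$[H_k(z)]_{k\in\mathcal N_1}=E\,\Theta^{-1}U(z),\qquad U(z)=(\Theta+zI)(I+z\Theta)^{-1}.\tag{13}$$

We check that (13) has the form (12). Its value at $z=0$ is $E$. Its coefficients decay geometrically, and each equals $E\,p(E^\dagger E)=p(\Pi)E$ for some polynomial $p$. By condition 3, the coefficients of $H_k(z)$ have ranges in $\mathcal S_k$. We may therefore take

$$\begin{bmatrix}L_k(z)\\F_k(z)\end{bmatrix}=[E_k\ \ B_k]^+\big(E_k-H_k(z)\big).$$

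The ranges in (13) lie in $\mathcal A_{\mathcal N_1}$. Hence $\mathbf H_k^\dagger\mathbf H_l=0$ for $k\neq l$ whenever $k$ or $l$ is causal.

For the other pairs, diagonalize $\Theta$. Then $U$ splits into at most $r$ scalar functions

$$f(z)=\frac{\theta+z}{1+\theta z}=\frac1\theta+\frac{\theta-1/\theta}{1+\theta z},\qquad0<\theta<1,$$

each of modulus one on the unit circle. The cyclic shift $\hat S$ differs from $S$ by rank one. Hence $f(\hat S)$ is unitary and differs from $f(S)$ by rank at most one. The Toeplitz matrix $\mathbf U$ of $U$ therefore satisfies $\operatorname{rank}(\mathbf U^\dagger\mathbf U-I)\le2r$. Since $(E\Theta^{-1})^\dagger E\Theta^{-1}=\alpha^2I$, we get $\operatorname{rank}(\mathbf H_k^\dagger\mathbf H_l)\le2r$ for $k\ne l$. ∎

*Lemma 2:* If $\operatorname{rank}(\mathbf H_k^\dagger\mathbf H_l)\le c$ for all $k\neq l$, then the broadcast channel with independent submessages has sum capacity at least $nC_\infty-K^2c\log\|I+\Gamma\|$ per block.

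*Proof:* Choose $\Phi$ with $r$ columns such that $\Phi\Phi^\dagger\preceq\Sigma^*$ and $G\Phi\Phi^\dagger G^\dagger=\Gamma$. Let $J=\Phi^\dagger G^\dagger G\Phi$. We may take $A=(I+J)^{-1/2}\Phi^\dagger G^\dagger$. Let $X=\Phi\bar X$ with $\bar X$ i.i.d. $\mathcal{CN}(0,I_r)$, and put $\tilde X=(I+J)^{1/2}\bar X$. Then

$$\tilde X-T=(I+J)^{-1/2}(\bar X-\Phi^\dagger G^\dagger Z)\sim\mathcal{CN}(0,I).\tag{14}$$

Let $\mathcal E_k$ consist of the vectors in the range of $\mathbf H_k$ that are orthogonal to the ranges of all the other $\mathbf H_l$. The $\mathcal E_k$ are mutually orthogonal. The ranges of the $\mathbf H_k$ span $\mathbb C^{rn}$ by (2), so $\sum_k\dim\mathcal E_k\ge rn-K^2c$.

Let $\tilde X_k$ be the projection of $\tilde X$ onto $\mathcal E_k$, and write $\tilde X^{k}=(\tilde X_1,\ldots,\tilde X_k)$. The projection of $T$ onto $\mathcal E_k$ equals that of $T_k$, which node $k$ knows. By (14),

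$$I(\tilde X_k;Y_k^{\rm lin}|\tilde X^{k-1})\ge h(\tilde X_k|\tilde X^{k-1})-\dim\mathcal E_k\cdot\log\pi e.\tag{15}$$

We use the dirty-paper coding theorem [18]–[20]. If $X=\sum_kX^{(k)}$ with independent Gaussian terms, then all rates below $I(X^{(k)};Y^{\rm lin}_k|X^{(1)},\ldots,X^{(k-1)})$ are simultaneously achievable, with codewords whose empirical covariance is arbitrarily close to that of $X$.

Take $X^{(k)}=\mathbb E[X|\tilde X^k]-\mathbb E[X|\tilde X^{k-1}]$ for $k<K$, and let $X^{(K)}$ be the remainder. The resulting rates are at least the left sides of (15). The right sides sum to the log-determinant of the compression of $I_n\otimes(I+J)$ to $\bigoplus_k\mathcal E_k$. Interlacing gives the claim. ∎

*Lemma 3:* For each linear strategy there is $P_0<\infty$ such that, for every $n$, $nC(P_0)$ is at least the sum capacity of the broadcast channel on blocks of length $n$.

*Proof:* Use frames of $N=nb$ symbols, where $K$ divides $b$. In each frame, the source sends one codeword of a broadcast code of $b$ blocks. The filters restart in every block.

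Let $\lfloor a\rfloor$ round all real and imaginary parts down, and let $\{a\}=a-\lfloor a\rfloor$. In place of (11), node $k$ computes $a_k=(a_k',a_k'')=(L_ku_k,F_ku_k)$ and sets

$$u_k=R_kY_k+\{a_k'\},\qquad V_k=\{a_k''\}+w_k,$$

where $w_k$ is a data signal described below. These are the equations (11) with additional inputs $w_k$ and $q_k=\lfloor a_k\rfloor$.

Let $\operatorname{An}(k)$ consist of $k$ and all nodes with a path to $k$. By linearity, $Y_k-Y_k^{\rm lin}$ is a known linear function of $(q_l,w_l)$, $l\in\operatorname{An}(k)$. Once node $k$ learns these sequences, it recovers $Y_k^{\rm lin}$ exactly.

*Data signals.* Fractional parts are bounded. So there is $\beta$, independent of $n$, $b$, and $P$, such that with probability tending to one as $b\to\infty$,

$$\Big\|Y_k-\sum_lD_{kl}w_l\Big\|^2\le\beta N\quad\text{for all }k.\tag{16}$$

Choose unit vectors $e_l$ and $\delta>0$ with $\|D_{kl}e_l\|\ge\delta$ on every edge $l\to k$. Divide the frame into $K$ slots. The signal $w_l$ is zero outside slot $l$, where it is $e_l$ times a scalar codeword.

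The codebook is a maximal subset of the ball of radius $\sqrt{NP}/2$ in $\mathbb C^{N/K}$ with pairwise distances exceeding $2\sqrt{\beta N}/\delta$. By a volume bound, it has at least $(\delta^2P/(16\beta))^{N/K}$ words. Under (16), every out-neighbor of $l$ decodes $w_l$ correctly, however the interference depends on it. The power constraint holds for large $P$.

*Describing $q_k$.* Let $a_k^w$ be the value of $a_k$ when $u_k$ is replaced by $R_k\sum_lD_{kl}w_l$. Node $k$ knows it at the end of the frame. The operator norms of the filters are bounded uniformly in $n$. By (16), $q_k-\lfloor a_k^w\rfloor$ is therefore an integer vector of length $O(N)$ and squared norm $O(N)$. It takes at most $e^{\kappa N}$ values, where $\kappa$ does not depend on $n$, $b$, or $P$.

*Schedule.* At the end of frame $f$, node $k$ forms a packet containing this vector and its decoded submessage from frame $f-K$. In each frame, $w_k$ carries all packets from the preceding $K$ frames that node $k$ holds. This amounts to at most $K^2N(\kappa+C_\infty+1)$ nats. It fits in the codebook once $P$ exceeds a threshold $P_0$ that does not depend on $n$ or $b$.

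By the end of frame $f+K$, node $k$ holds all packets formed up to frame $f$ by the nodes in $\operatorname{An}(k)$. They determine the signals $w_l$ of frame $f$, and then the $q_l$, for all $l\in\operatorname{An}(k)$. So node $k$ computes $Y_k^{\rm lin}$ and decodes its submessage, which reaches the destination by the end of frame $f+2K$.

Send $F$ codewords in $F+2K$ frames. Letting $b\to\infty$ and then $F\to\infty$ completes the proof. ∎

## References

[1] E. C. van der Meulen, "Three-terminal communication channels," *Adv. Appl. Probab.*, vol. 3, 1971.

[2] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[3] T. M. Cover, "The capacity of the relay channel," in *Open Problems in Communication and Computation*. Springer, 1987, pp. 72–73.

[4] A. El Gamal, N. Hassanpour, and J. Mammen, "Relay networks with delays," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

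[5] I.-J. Baik and S.-Y. Chung, "Causal relay networks," arXiv:1207.4587, 2012.

[6] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[7] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[8] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[9] X. Wu, L. P. Barnes, and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[10] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[11] J. Liu, "Minoration via mixed volumes and Cover's problem for general channels," arXiv:2012.14521.

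[12] Y. Liang and V. V. Veeravalli, "Cooperative relay broadcast channels," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[13] C. T. K. Ng, N. Jindal, A. J. Goldsmith, and U. Mitra, "Capacity gain from two-transmitter and two-receiver cooperation," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[14] R. Wydaeghe, "The uncomputability of Gaussian network capacity," arXiv:2612.51166.

[15] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[16] E. Kushilevitz and N. Nisan, *Communication Complexity*. Cambridge Univ. Press, 1997.

[17] Y. Bai, X. Wu, and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[18] G. Caire and S. Shamai, "On the achievable throughput of a multiantenna Gaussian broadcast channel," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[19] W. Yu and J. M. Cioffi, "Sum capacity of Gaussian vector broadcast channels," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

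[20] H. Weingarten, Y. Steinberg, and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[21] M. Tomlinson, "New automatic equaliser employing modulo arithmetic," *Electron. Lett.*, vol. 7, 1971.

[22] M. N. Khormuji and M. Skoglund, "On instantaneous relaying," *IEEE Trans. Inf. Theory*, vol. 56, 2010.
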